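\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title[Connection probability in random spanning forests]{Upper bound for the connection probability in random spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two vertices of a graph lie in the same tree of a uniformly chosen spanning forest with probability at most $2^{-R}$, where $R$ is the effective resistance between them. This comes from an exact form of Rayleigh's shorting law: identifying vertices of an arbitrary weighted graph cannot decrease the connection probability, provided that the resulting network is series--parallel. Without the proviso this is the negative correlation conjecture of Kahn, Grimmett and Winkler, which we do not settle. We prove that the conjecture is equivalent to some apparently much weaker statements, and that Purbhoo's stable polynomial strategy for it cannot be completed.
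\end{abstract}

\maketitle

\section{Introduction}

This paper is about the probability that two vertices lie in the same tree of a random spanning forest. A \emph{network} is a finite multigraph $G$ with a weight $w_e>0$ on each edge. The weight of an acyclic edge set $F$ is $w^F=\prod_{e\in F}w_e$, and $Z(G)$ is the sum of these weights. Let $\F$ be the random forest with $\P(\F=F)=w^F/Z(G)$, and let $p_G(a,b)$ be the probability that $a$ and $b$ are in the same tree of $\F$. This model is also called the arboreal gas. For unit weights $\F$ is uniform.

Random spanning trees are governed by electrical network theory, and one of its main tools is Rayleigh's shorting law: identifying vertices can only decrease an effective resistance. In practice one shorts a complicated network until it becomes series--parallel and then computes \cite{DS,LP}. For forests the corresponding law is the following open problem.

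\begin{Conj}[\cite{GW,Kahn,Pem}]\label{conj}
For distinct edges $e,f$ of any network,
$$\P(e,f\in\F)\le \P(e\in\F)\,\P(f\in\F).$$
\end{Conj}

Indeed, by Lemma~\ref{equiv} below, the conjecture says precisely that identifying vertices never decreases $p_G(a,b)$. Bencs and Csikv\'ari \cite{BC} pointed to it as a route to the sharp upper bound for the number of forests of regular graphs. That bound has since been proved by Wu, Lu and Dong \cite{WLD}, but Conjecture~\ref{conj} remains open. It is known for series--parallel graphs \cite{SW,Wag}, and one case was recently settled in all graphs.

\begin{Th}[Purbhoo \cite{Pur}; Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}]\label{adjacent}
Conjecture~\ref{conj} holds if $e$ and $f$ have a common end vertex.
\end{Th}

For general pairs the inequality is known up to a constant factor: $2$ by Br\"and\'en and Huh \cite{BH}, improved to about $1.6952$ by Purbhoo \cite{Pur}. See \cite{CR} for large weights. These results are of little help for bounding small connection probabilities. Theorem~\ref{adjacent} only allows us to short sets that contain $a$ or $b$, while the constant factor bounds control $1-p_G(a,b)$ rather than $p_G(a,b)$.

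We do not prove Conjecture~\ref{conj}. Our main result is that the shorting law holds, with no loss, in the situation in which it is normally used. We call $(G,a,b)$ \emph{series--parallel} if $G$ together with an extra edge $ab$ has no $K_4$ minor.

\begin{Th}\label{shorting}
Let $G$ be any network, and let $G'$ be obtained by identifying each class of a partition of $V(G)$, where $a$ and $b$ lie in different classes. If $(G',a,b)$ is series--parallel, then
$$p_G(a,b)\le p_{G'}(a,b).$$
\end{Th}

Nothing is assumed about $G$ or about the classes, and the right hand side can be computed by two elementary rules. Shorting along the level sets of a voltage gives the following bound.

\begin{Th}\label{resistance}
Give each edge $e$ of a network $G$ the resistance $\ln(1+1/w_e)$, and let $R$ be the effective resistance between two distinct vertices $a$ and $b$ of the same component. Then
$$p_G(a,b)\le e^{-R},$$
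with equality if and only if there is exactly one path from $a$ to $b$. In particular, for the uniform forest
$$p_G(a,b)\le 2^{-R_1(a,b)},$$
where $R_1$ denotes effective resistance with unit resistors.
\end{Th}

If all weights equal $\beta$, then the bound reads $(1+1/\beta)^{-R_1(a,b)}$. By Kirchhoff's formula $p_G(a,b)=1-R_1(a,b)/\beta+O(\beta^{-2})$, so the bound is exact to first order in every connected graph.

To compare Theorem~\ref{resistance} with earlier work, recall that Bauerschmidt, Crawford, Helmuth and Swan \cite{BCHS} used a supersymmetric sigma model to prove polynomial decay of the connection probability on $\mathbb Z^2$. Since $R_1(0,x)=\frac1\pi\ln|x|+O(1)$ in $\mathbb Z^2$, Theorem~\ref{resistance} gives
$$p_G(0,x)\le C_\beta\,|x|^{-\frac1\pi\ln(1+1/\beta)}$$
for every finite subgraph $G$ of $\mathbb Z^2$. But the theorem needs no lattice structure. For instance, take any recurrent graph, exhaust it by finite sets and short the complement of each set. Then the probability that a fixed vertex is connected to the boundary vertex tends to $0$, for every $\beta$. Theorem~\ref{resistance} is the forest analogue of the McBryan--Spencer bound for spin systems \cite{MS}.

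We also show that the restriction in Theorem~\ref{shorting} marks a real difficulty. Any version of the general law, however large its loss, already implies Conjecture~\ref{conj} (Theorem~\ref{gap}). Furthermore, Purbhoo \cite{Pur} reduced the conjecture to finding a certain matrix and linear map, and remarked that they might not exist. We prove that they do not (Corollary~\ref{nogo}).
\bigskip

\noindent\textbf{Notation.} For $U\subseteq V(G)$, the network $G/U$ is obtained by identifying the vertices of $U$ to one vertex, which we again call $U$. We set $G/\emptyset=G$ and $p_G(a,a)=1$, and we write $U+v$ for $U\cup\{v\}$. Loops lie in no forest and can be ignored. Isolated vertices count as trees of a forest. For $a\ne b$ we put $\eta_G(a,b)=p_G(a,b)/(1-p_G(a,b))$.
\bigskip

\noindent\textbf{Organization of this paper.} Section~\ref{sec:poly} collects the elementary rules and introduces the stable polynomial $Q_G(h)$, from which we derive a triangle inequality. Theorems~\ref{shorting} and~\ref{resistance} are proved in Section~\ref{sec:proof}. Section~\ref{sec:rev} returns to Conjecture~\ref{conj}.

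\section{The polynomial $Q_G(h)$}\label{sec:poly}

The forests of $G/U$ are the forests of $G$ in which the vertices of $U$ lie in distinct trees. In particular, for $a\neq b$,
\begin{equation}\label{pZ}
1-p_G(a,b)=\frac{Z(G/\{a,b\})}{Z(G)}.
\end{equation}
We will use the following standard rules (see \cite{Sok}).

\begin{Lemma}\label{rules}
Let $G$ be the union of edge-disjoint networks $G_1$ and $G_2$.
\begin{enumerate}
\item[(a)] If $G_1$ and $G_2$ share only the vertex $c$, then $Z(G)=Z(G_1)Z(G_2)$, and $p_G(a,b)=p_{G_1}(a,c)\,p_{G_2}(c,b)$ for $a\in V(G_1)$ and $b\in V(G_2)$.
\item[(b)] If they share exactly two vertices $u,v$, then $\eta_G(u,v)=\eta_{G_1}(u,v)+\eta_{G_2}(u,v)$. Replacing $G_2$ by a single edge $uv$ of weight $\eta_{G_2}(u,v)$ does not change any connection probability between vertices of $G_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) a forest of $G$ is an arbitrary pair of forests of $G_1$ and $G_2$. In (b) it is a pair of forests which do not both connect $u$ to $v$.
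\end{proof}

\begin{Lemma}\label{equiv}
Let $H$ be a network, let $e=ab$ and $f=cd$ be two new non-loop edges, and let $H'=H/\{c,d\}$. In $H+e+f$, the difference $\P(e\in\F)\P(f\in\F)-\P(e,f\in\F)$ is a positive multiple of $p_{H'}(a,b)-p_H(a,b)$. Moreover,
$$p_{H+f}(a,b)=(1-t)\,p_H(a,b)+t\,p_{H'}(a,b),\qquad t=\frac{w_fZ(H')}{Z(H)+w_fZ(H')}.$$
\end{Lemma}

\begin{proof}
Write $p=p_H(a,b)$ and $p'=p_{H'}(a,b)$. By \eqref{pZ},
$$Z(H+e+f)=Z(H)\bigl(1+w_e(1-p)\bigr)+w_fZ(H')\bigl(1+w_e(1-p')\bigr).$$
Hence the difference equals $w_ew_fZ(H)Z(H')(p'-p)/Z(H+e+f)^2$. The second formula holds because the coefficient of $w_e$ is $Z(H+f)(1-p_{H+f}(a,b))$.
\end{proof}

So Conjecture~\ref{conj} is equivalent to the general shorting law, and also to the statement that $p_G(a,b)$ is non-decreasing in each weight.

\begin{Def}
For variables $h=(h_v)_{v\in V(G)}$ and a tree $T$ put $h(T)=\sum_{v\in V(T)}h_v$. Let
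$$Q_G(h)=\sum_F w^F\prod_{T}\bigl(1+h(T)\bigr),$$
where $F$ runs over the spanning forests of $G$ and $T$ over the trees of $F$.
\end{Def}

This polynomial is multiaffine, that is, of degree at most one in each variable. Writing $\partial_v=\partial/\partial h_v$ and $\partial^U=\prod_{v\in U}\partial_v$, we have
\begin{equation}\label{coeff}
\partial^UQ_G(0)=Z(G/U).
\end{equation}

\subsection{Stable polynomials}

A polynomial is \emph{stable} if it is identically zero or has no zero at which all variables have positive imaginary part. We need the following facts; see the survey \cite{WagS}.

\begin{Lemma}[\cite{Bra,LS}]\label{facts}
Let $P$ be a stable multiaffine polynomial with real coefficients, and let $i\ne j$.
\begin{enumerate}
\item[(a)] Differentiating $P$, or substituting a real number for a variable, gives a stable polynomial.
\item[(b)] If $w\ge0$, then $P-w\,\partial_i\partial_jP$ is stable.
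\item[(c)] The Rayleigh difference $\partial_iP\,\partial_jP-P\,\partial_i\partial_jP$ is non-negative at every real point.
\end{enumerate}
\end{Lemma}

The next statement is a special case of \cite[Lemma 5.1]{Pur}; see also \cite{BBC,LL}. The identity behind it goes back to \cite{CJSSS}. We include the short proof.

\begin{Th}[\cite{Pur}]\label{stable}
For every network $G$ the polynomial $Q_G$ is stable.
\end{Th}

\begin{proof}
Delete the loops and let $L$ be the weighted Laplacian. By the matrix-tree theorem,
$$D(x)=\det(\operatorname{diag}(x)+L)=\sum_Fw^F\prod_Tx(T).$$
This polynomial is stable because $L$ is real symmetric. Apply $\prod_{e=uv}(1-w_e\partial_u\partial_v)$ to it. Only matchings $M$ contribute, and the term of $M$ counts, with the factor $(-1)^{|M|}w^M$, the forests $F$ in which the vertices covered by $M$ lie in distinct trees. The sets $F\cup M$ are exactly the forests that contain $M$ and have at most one edge of $M$ in each tree. Hence the result is
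$$\sum_Fw^F\prod_T\bigl(x(T)-|E(T)|\bigr).$$
It is stable by Lemma~\ref{facts}(b), and at $x_v=1+h_v$ it equals $Q_G(h)$.
\end{proof}

Fix a network $G$. For distinct vertices $a,b\notin U$ define
$$k_a(U)=\frac{Z(G/(U+a))}{Z(G/U)},\qquad k_{ab}(U)=\frac{Z(G/(U+a+b))}{Z(G/U)},$$
and
$$N(U)=k_a(U)k_b(U)-k_{ab}(U).$$
By \eqref{pZ} we have
\begin{equation}\label{values}
k_a(\emptyset)=1,\qquad N(\emptyset)=p_G(a,b),\qquad k_a(U)=1-p_{G/U}(a,U)\quad\text{if }U\neq\emptyset.
\end{equation}
By \eqref{coeff}, $N(U)$ is the Rayleigh difference of $\partial^UQ_G/Z(G/U)$ at the origin, so $N(U)\ge0$. Applying the same remark to the pair $a,v$ gives
\begin{equation}\label{mono}
k_a(U+v)\le k_a(U)\qquad\text{for }v\notin U+a,
\end{equation}
which is Theorem~\ref{adjacent} in another form. The following triangle inequality lets us go further.

\begin{Lemma}\label{triangle}
Let $a,b,v$ be distinct vertices outside $U$. Then
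$$\sqrt{N(U)}\le\sqrt{N(U+v)}+\sqrt{\bigl(k_a(U)-k_a(U+v)\bigr)\bigl(k_b(U)-k_b(U+v)\bigr)}.$$
\end{Lemma}

\begin{proof}
We write $k$ for the values at $U$ and $k'$ for the values at $U+v$. In $\partial^UQ_G/Z(G/U)$ put $h_a=x$, $h_b=y$ and $h_v=-s/k_v(U)$, where $s$ is real, and set the other variables to $0$. By \eqref{coeff} we get
$$(1-s)+(k_a-sk_a')\,x+(k_b-sk_b')\,y+(k_{ab}-sk_{ab}')\,xy,$$
and this is stable by Theorem~\ref{stable} and Lemma~\ref{facts}(a). So Lemma~\ref{facts}(c) gives
$$q(s):=(k_a-sk_a')(k_b-sk_b')-(1-s)(k_{ab}-sk_{ab}')\ge0$$
for every real $s$. A non-negative polynomial of degree at most two can be written as $q(s)=\|\mathbf u-s\mathbf v\|^2$ with $\mathbf u,\mathbf v\in\mathbb R^2$. Here
$$\|\mathbf u\|^2=N(U),\qquad \|\mathbf v\|^2=N(U+v),\qquad \|\mathbf u-\mathbf v\|^2=q(1)=(k_a-k_a')(k_b-k_b').$$
The claim is the inequality $\|\mathbf u\|\le\|\mathbf v\|+\|\mathbf u-\mathbf v\|$.
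\end{proof}

\section{Proof of Theorems~\ref{shorting} and~\ref{resistance}}\label{sec:proof}

We first show that two kinds of sets can be shorted in any network: sets containing one of the two terminals, and sets separating them. The second part resembles the Simon--Lieb inequality for ferromagnets \cite{Lieb,Sim}, but it has no sum over the separating set and loses no constant.

\begin{Prop}\label{separator}
Let $a\ne b$ be vertices of a network $G$, and let $C\subseteq V(G)$ be non-empty. Suppose that either
\begin{enumerate}
\item[(a)] $a\in C$ and $b\notin C$, or
\item[(b)] $a,b\notin C$ and every path from $a$ to $b$ meets $C$.
\end{enumerate}
Then $p_G(a,b)\le p_{G/C}(a,b)$.
\end{Prop}

\begin{proof}
In case (a), repeated use of \eqref{mono} gives $k_b(C)\le k_b(\{a\})$. By \eqref{values} this is the claim.

In case (b), the network $G/C$ consists of two parts that share only the vertex $C$, one containing $a$ and the other $b$. By Lemma~\ref{rules}(a) we have $k_{ab}(C)=k_a(C)k_b(C)$, that is, $N(C)=0$. Choose a chain $\emptyset=U_0\subset U_1\subset\dots\subset U_r=C$ that adds one vertex at a time, and put
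$$\alpha_i=k_a(U_{i-1})-k_a(U_i),\qquad \beta_i=k_b(U_{i-1})-k_b(U_i).$$
These numbers are non-negative by \eqref{mono}. By \eqref{values} their sums are $p_{G/C}(a,C)$ and $p_{G/C}(b,C)$. Summing Lemma~\ref{triangle} along the chain and using the Cauchy--Schwarz inequality, we get
$$\sqrt{p_G(a,b)}=\sqrt{N(\emptyset)}-\sqrt{N(C)}\le\sum_{i=1}^r\sqrt{\alpha_i\beta_i}\le\sqrt{p_{G/C}(a,C)\,p_{G/C}(b,C)}.$$
By Lemma~\ref{rules}(a) the right hand side is $\sqrt{p_{G/C}(a,b)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shorting}]
We use induction on the number of classes. By Proposition~\ref{separator}(a) we may first short the class of $a$ and then the class of $b$, so we may assume that both are singletons. If there is no other class, then $G=G'$.

Otherwise let $X_1,\dots,X_r$ be the components of $G'-\{a,b\}$. Let $G_i'$ consist of $X_i$, the vertices $a,b$, and the edges between $X_i$ and $\{a,b\}$. Let $G_i$ be the corresponding part of $G$. If $W$ is the total weight of the edges joining $a$ and $b$, then Lemma~\ref{rules}(b) gives
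$$\eta_G(a,b)=W+\sum_i\eta_{G_i}(a,b),\qquad \eta_{G'}(a,b)=W+\sum_i\eta_{G_i'}(a,b).$$
Each $(G_i',a,b)$ is series--parallel. So for $r\ge2$ the induction hypothesis finishes the proof, and for $r=1$ we may assume that $W=0$. We may also assume that $G'$ contains a path from $a$ to $b$, since otherwise both probabilities are $0$.

Suppose that $G'$ had two internally disjoint paths from $a$ to $b$. Both would have inner vertices, as $W=0$. These two paths, a shortest path between their interiors in the connected graph $X_1$, and the extra edge $ab$ would form a subdivision of $K_4$. This is excluded, so by Menger's theorem some vertex $C$ of $G'$ separates $a$ from $b$. The class $C$ then separates $a$ from $b$ in $G$.

Split $G'$ at $C$ into $H_1'$, formed by $C$ and the component of $G'-C$ containing $a$, and the remaining part $H_2'$. Let $H_1$ and $H_2$ be the corresponding parts of $G/C$. Contracting a path from $C$ to $b$ in $H_2'$ shows that $H_1'+aC$ is a minor of $G'+ab$. So $(H_1',a,C)$ is series--parallel, and in the same way so is $(H_2',C,b)$. Both have fewer vertices than $G'$. By Proposition~\ref{separator}(b), Lemma~\ref{rules}(a) and induction,
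$$p_G(a,b)\le p_{H_1}(a,C)\,p_{H_2}(C,b)\le p_{H_1'}(a,C)\,p_{H_2'}(C,b)=p_{G'}(a,b).\qedhere$$
\end{proof}

The simplest case is the analogue of the inequality of Nash-Williams \cite{NW}.

\begin{Cor}\label{nash}
Let $a\in V_1\subset V_2\subset\dots\subset V_k\not\ni b$ be vertex sets whose edge boundaries are pairwise disjoint. Let $W_i$ be the total weight of the edge boundary of $V_i$. Then
$$p_G(a,b)\le\prod_{i=1}^k\frac{W_i}{1+W_i}.$$
\end{Cor}

\begin{proof}
Short each of the sets $V_1$, $V_2\setminus V_1,\ \dots,\ V(G)\setminus V_k$. Since the boundaries are disjoint, only consecutive classes are joined by edges. Now apply Theorem~\ref{shorting} and Lemma~\ref{rules}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resistance}]
We may assume that $G$ is connected. Call $\ell_e=\ln(1+1/w_e)$ the length of $e$. A single edge connects its ends with probability $w_e/(1+w_e)=e^{-\ell_e}$. So by Lemma~\ref{rules}, subdividing an edge into edges of the same total length changes neither $p_G(a,b)$ nor $R$.

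Let $\varphi$ be the voltage of the unit current, normalized so that $\varphi(a)=0$ and $\varphi(b)=R$. Let $0=t_0<t_1<\dots<t_k=R$ be its values, and put $\delta_i=t_i-t_{i-1}$. After subdividing we may assume that the values at the two ends of each edge are equal or consecutive. Then the sets $V_i=\{v:\varphi(v)<t_i\}$ have disjoint edge boundaries $\Pi_i$.

An edge $e\in\Pi_i$ carries the current $I_e=\delta_i/\ell_e>0$, and $\sum_{e\in\Pi_i}I_e=1$. As $I_e\le1$, the convexity of the exponential function gives $e^{\delta_i/I_e}-1\ge(e^{\delta_i}-1)/I_e$, with equality only for $I_e=1$. Hence
$$W_i=\sum_{e\in\Pi_i}\frac1{e^{\delta_i/I_e}-1}\le\sum_{e\in\Pi_i}\frac{I_e}{e^{\delta_i}-1}=\frac1{e^{\delta_i}-1}.$$
This says that $W_i/(1+W_i)\le e^{-\delta_i}$, so Corollary~\ref{nash} gives $p_G(a,b)\le e^{-R}$.

If there is only one path from $a$ to $b$, then equality holds by Lemma~\ref{rules}(a). Conversely, equality forces each $\Pi_i$ to be a single edge. Then the whole current flows along one path, and $\varphi$ is strictly increasing along it. Any other path from $a$ to $b$ would join two different vertices of this path through edges that carry no current, which is impossible.
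\end{proof}

\begin{Rem}
For the uniform forest of $K_4$ we have $p_G(a,b)=12/19=0.631\ldots$ Shorting the other two vertices gives the bound $9/14=0.642\ldots$, and Theorem~\ref{resistance} gives $2^{-1/2}=0.707\ldots$
\end{Rem}

\section{Conjecture~\ref{conj} revisited}\label{sec:rev}

One might hope to drop the series--parallel condition from Theorem~\ref{shorting} at the price of a constant factor or a power. The next theorem shows that this is no easier than the conjecture itself. Its proof uses series--parallel amplification in the spirit of Moore and Shannon \cite{MoS}.

\begin{Th}\label{gap}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj} is true.
\item[(ii)] There is an $\varepsilon>0$ such that for every simple graph $G$ with unit weights and every spanning subgraph $H$, the inequality $p_H(a,b)\ge1-\varepsilon$ implies $p_G(a,b)\ge\varepsilon$.
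\item[(iii)] For every simple graph $G$ with all weights equal to $\beta$, every connection probability is a non-decreasing function of $\beta$.
\end{enumerate}
\end{Th}

\begin{proof}
By Lemma~\ref{equiv}, (i) implies (ii) and (iii). Suppose that (i) fails. By the same lemma there are a network $G$, vertices $a,b$ and an edge $f$ with
$$\frac{\partial p_G(a,b)}{\partial w_f}<0\qquad\text{and}\qquad p_G(a,b)<p_{G-f}(a,b).$$
Both inequalities survive small changes of the weights.

Let $D(L,M)$ consist of $M$ internally disjoint paths of length $L\ge2$ between two vertices, with all weights $\beta$. By Lemma~\ref{rules} it acts as one edge of weight
$$\frac{M}{(1+1/\beta)^L-1}.$$
At $\beta=1$ these numbers are dense in $(0,\infty)$. So we may assume that all weights of $G$ have this form, and replace each edge by the corresponding $D(L,M)$. This gives a simple graph $G_0$ with unit weights. Omitting the edges that replace $f$ gives a spanning subgraph $H_0$, and the connection probabilities $x$ in $G_0$ and $y$ in $H_0$ satisfy $0<x<y<1$.

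Put $n$ copies of $G_0$ in series, and then put $m=\lceil(xy)^{-n/2}\rceil$ such chains in parallel. Do the same with $H_0$. The two values of $\eta$ are $mx^n/(1-x^n)$ and $my^n/(1-y^n)$. They tend to $0$ and $\infty$ respectively, so (ii) fails.

For (iii), keep the replacements of the edges other than $f$, and replace $f$ by $D(L,M_L)$, where $M_L/(2^L-1)\to w_f$ as $L\to\infty$. At $\beta=1$, the logarithmic derivative of its effective weight is $L2^{L-1}/(2^L-1)\ge L/2$. By the chain rule, the derivative of the connection probability at $\beta=1$ tends to $-\infty$ as $L\to\infty$. So (iii) fails.
\end{proof}

Next we ask how far stability can go. Let $e=ab$ and $f=cd$ be disjoint edges, and let $\nu$ be a non-negative function on the partitions of $\{a,b,c,d\}$. For a partition $\pi$, let $Z_\pi(w_e,w_f)$ be the forest polynomial of the graph with the two edges $e,f$ after each block of $\pi$ is identified. For a $4\times4$ matrix $A$, let $A[\pi]$ be the matrix of its block sums. Put
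$$Z_\nu=\sum_\pi\nu(\pi)Z_\pi(w_e,w_f),\qquad \Phi_\nu(A)=\sum_\pi\nu(\pi)\det(I+A[\pi]).$$
We call $\nu$ \emph{stable} if $\Phi_\nu(\sum_jz_jB_j)$ is stable in $z$ for all positive semidefinite Hermitian matrices $B_j$ of rank one.

If $\nu(\pi)$ is the total weight of the forests of $G-e-f$ that induce the partition $\pi$, then $Z_\nu=Z(G)$. Purbhoo \cite[Theorem 4.2 and Lemma 5.1]{Pur} proved that such a $\nu$ is stable, which extends Theorem~\ref{stable}. We show that this property does not imply negative correlation.

\begin{Th}\label{fake}
Let $\nu$ take the value $1$ on the partition into singletons, $\varepsilon$ on each of the six partitions into three blocks, $3\varepsilon^2$ on $\{\{a,b\},\{c,d\}\}$, and $0$ elsewhere. If $\varepsilon>0$ is small enough, then $\nu$ is stable, but the Rayleigh difference of $Z_\nu$ is negative.
\end{Th}

We need a classical fact about the operator $\mathcal H_t=\exp(-tD^2/2)$, where $D=d/dz$.

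\begin{Lemma}\label{heat}
If a non-zero polynomial $q$ has only real zeros, then $\mathcal H_1q$ has only real and simple zeros.
\end{Lemma}

\begin{proof}
For real $s$ the operator $1+sD$ preserves real-rootedness. Hence so does $\mathcal H_t=\lim_n(1-tD^2/(2n))^n$ for $t\ge0$. Suppose that $\mathcal H_1q$ has a zero $z_0$ of multiplicity $m\ge2$. As $s\downarrow0$, the real-rooted polynomials $s^{-m/2}(\mathcal H_{1-s}q)(z_0+\sqrt s\,z)$ converge to a non-zero multiple of
$$\mathcal H_{-1}z^m=z^m+\binom m2z^{m-2}+\cdots.$$
The squares of the zeros of this polynomial have the sum $-m(m-1)<0$, so it is not real-rooted. This contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fake}]
Direct counting gives
$$Z_\nu=(1+6\varepsilon+3\varepsilon^2)+(1+5\varepsilon)(w_e+w_f)+(1+4\varepsilon)w_ew_f,$$
whose Rayleigh difference is $-2\varepsilon^2-12\varepsilon^3$. It remains to prove stability.

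Put $\delta=\sqrt\varepsilon\le 1$ and $A=\delta M-I$. The partition into singletons contributes $\delta^4\det M$ to $\Phi_\nu(A)$. A partition $\pi$ into three blocks contributes $\delta^5\det M[\pi]-\delta^4\det M_\pi$, where $M_\pi$ is the principal submatrix on the two singletons. The last partition contributes $3\delta^4\det(\delta M[\pi]-I)$. Hence
$$P_\delta(M):=\delta^{-4}\Phi_\nu(\delta M-I)=\det M-e_2(M)+3+\delta\,r_\delta(M).$$
Here $e_2(M)$ is the sum of the principal $2\times2$ minors. By the Cauchy--Binet formula, $r_\delta$ is a linear combination of minors of order at most three, with coefficients bounded independently of $\delta$. A minor of order $k$ is at most the product of the $k$ largest singular values in absolute value. So if $M$ is Hermitian, $z$ is real and $\chi(z)=\det(M+zI)=\prod_i(z-\lambda_i)$, then
\begin{equation}\label{pert}
\bigl|P_\delta(M+zI)-\mathcal H_1\chi(z)\bigr|\le C\delta\prod_{i=1}^4\bigl(1+|z-\lambda_i|\bigr)
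\end{equation}
with an absolute constant $C$. We used that $\mathcal H_1\chi=\chi-\chi''/2+\chi^{(4)}/8=\chi-e_2(M+zI)+3$.

We claim that if $\delta$ is small, then for every Hermitian $M$ the real monic quartic $z\mapsto P_\delta(M+zI)$ has only real zeros. Otherwise there are counterexamples $M_n$ with $\delta_n\to0$. Let $\lambda_{n,1},\dots,\lambda_{n,4}$ be the zeros of $\chi_n(z)=\det(M_n+zI)$. Passing to a subsequence, we may assume that every difference $\lambda_{n,i}-\lambda_{n,j}$ has a limit in $[-\infty,\infty]$. Call $i$ and $j$ equivalent if this limit is finite. Fix a class $J$ and an index $j\in J$, and put
$$c_n=\prod_{i\notin J}(\lambda_{n,j}-\lambda_{n,i}).$$
Then $\chi_n(\lambda_{n,j}+z)/c_n$ converges coefficientwise to a real-rooted polynomial $q$ of degree $|J|$. By \eqref{pert}, for every real $z$,
$$\frac1{c_n}P_{\delta_n}\bigl(M_n+(\lambda_{n,j}+z)I\bigr)\longrightarrow\mathcal H_1q(z).$$
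By Lemma~\ref{heat} the limit changes sign $|J|$ times. So for large $n$ our quartic has at least $|J|$ real zeros within a bounded distance of $\lambda_{n,j}$. Different classes drift apart, so it has four real zeros in total. This contradiction proves the claim.

Fix such a $\delta$. The homogeneous polynomial $t^4P_\delta(M/t)$, in a Hermitian matrix $M$ and a real number $t$, equals $\det M$ at $t=0$. By the claim it is hyperbolic in the direction $(I,0)$. G{\aa}rding's theorem \cite{Gar} says that a hyperbolic polynomial is also hyperbolic in every direction that lies in the same connected component of the complement of its real zero set. Here this applies to every $(B,0)$ with $B$ positive definite. Therefore $\Phi_\nu(A+iB)\ne0$ whenever $A$ is Hermitian and $B$ is positive definite. In particular $\Phi_\nu(\sum_jz_jB_j+i\tau I)$ is stable for $\tau>0$. Letting $\tau\to0$ and using Hurwitz's theorem, we conclude that $\nu$ is stable.
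\end{proof}

The strategy of \cite[Section 6]{Pur} asks for a matrix $A(z)=\sum_jz_jB_j$ as above and a linear map $\Psi:\mathbb R[z]\to\mathbb R[w_e,w_f]$ with the following two properties.
\begin{enumerate}
\item[(I)] For every $\pi$, the polynomial $\Psi\det(I+A(z)[\pi])$ is multiaffine with non-negative coefficients. Its coefficients of $1$ and $w_ew_f$ are at least those of $Z_\pi$, and its coefficients of $w_e$ and $w_f$ are at most those of $Z_\pi$.
\item[(II)] $\Psi$ maps every stable multiaffine polynomial of degree at most four with non-negative coefficients to a stable polynomial.
\end{enumerate}
Such a pair would prove Conjecture~\ref{conj}.

\begin{Cor}\label{nogo}
For disjoint edges $e$ and $f$, no pair $(A,\Psi)$ satisfies \textup{(I)} and \textup{(II)}.
\end{Cor}

\begin{proof}
Take $\nu$ from Theorem~\ref{fake}. The polynomial $\Phi_\nu(A(z))$ is stable. It is also multiaffine, of degree at most four and with non-negative coefficients, because each $B_j[\pi]$ is positive semidefinite of rank at most one. By (II) and Lemma~\ref{facts}(c), its image under $\Psi$ has a non-negative Rayleigh difference. By (I), this difference is at most that of $Z_\nu$, which is negative.
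\end{proof}

The function $\nu$ of Theorem~\ref{fake} is not claimed to come from a graph, so it is no counterexample to Conjecture~\ref{conj}. It shows that a proof of the conjecture must use more about the rest of the graph than the stability of the partition that it induces on the four end vertices.

\end{document}
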